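# A short proof of the representability theorem for finitely generated algebras with involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sviridova proved that in characteristic zero a finitely generated PI algebra with involution has the same $*$-identities as a finite dimensional one. We prove this with two propositions and one induction. The proof does not use Kemer's theorem, the Kemer index of a T-ideal, reduced (basic) algebras, the Phoenix property, or identities with forms.

## 1. Introduction

**Theorem** (Sviridova [Sv]). *Let $F$ be any field of characteristic zero. Let $D$ be a finitely generated associative $F$-algebra with involution that satisfies a nonzero $*$-identity. Then some finite dimensional $F$-algebra with involution has exactly the same $*$-identities as $D$.*

### Previous proofs

The theorem for ordinary identities is due to Kemer [Ke]. A modern proof is given by Aljadeff, Kanel-Belov and Karasik [AKK]; see also [Pr, AGPR]. Sviridova's proof, which quotes Kemer's theorem, follows the same plan, as do the extensions [AB, Ka]. The plan has four stages.

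1. Define the Kemer index and the Kemer polynomials of a T-ideal $\Gamma$.
2. Decompose finite dimensional algebras into reduced ones, and compute their indices by Kemer's two lemmas.
3. Construct a finite dimensional algebra with the same index and Kemer polynomials as $\Gamma$.
4. Construct a second representable algebra, and finish by induction on the index, using the Phoenix property or a variant of it.

Kanel-Belov, Rowen and Vishne [KRV] give a different method, which they also adapt to involutions. It takes the solution of Specht's problem as an input.

### What is new

The contribution is a simpler proof, based on three changes that I have not found in the literature.

- **The induction is on an ambient algebra.** We attach no invariant to $\Gamma$. We induct on the parameters of a finite dimensional algebra whose identities lie in $\Gamma$. Each step splits off one algebra that satisfies $\Gamma$, and the modular law for ideals completes the step. This removes stage 1 and replaces stages 3 and 4 by a single trace construction.
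- **We minimize one evaluation of one polynomial**, rather than an algebra. This leads to Proposition B, which holds without any reducedness hypothesis and replaces stage 2 and the Phoenix property.
- **Variables are not split into symmetric and skew ones.** The ordinary trace of left multiplication then replaces the Jordan operators and forms of [Sv], and all types of involution are treated together.

Several ingredients are old. Proposition A is the Razmyslov–Kemer trace argument; compare [Sv, §4] and [Pr]. Truncated free products occur in [Sv, §2] and [Pr]. Inserting alternating variables next to radical arguments is the idea of Kemer's second lemma. All of these are proved here in the form needed.

## 2. Conventions and classical facts

An *algebra* is an associative $F$-algebra, not necessarily unital, with an $F$-linear involution. Commutative coefficient rings are unital and carry the trivial involution. Ideals, subalgebras and homomorphisms respect $*$.

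A *polynomial* is an element of the free nonunital algebra $F\langle x_1,x_1^*,x_2,x_2^*,\dots\rangle$. Both $x$ and $x^*$ count towards the degree in $x$. A *T-ideal* is an ideal of this algebra that is closed under substitutions, and $\operatorname{Id}(A)$ is the T-ideal of $*$-identities of $A$. In characteristic zero, a polynomial generates the same T-ideal as the full linearizations of its multihomogeneous components.

Fix $m\ge1$, and let $R$ be the algebra of polynomials in $x_1,\dots,x_m$. Pairs of nonnegative integers are ordered lexicographically. We need three definitions.

- A finite dimensional algebra $A$ **has type $(d,s)$** if it has an ideal $N$ with $\dim A/N=d$ and $N^{s+1}=0$. An algebra may have several types.
- A polynomial is **$(d,s,\mu)$-alternating** if it is multilinear and alternating in each of $s$ sets of $d+1$ variables and in each of $\mu$ sets of $d$ variables, all these sets being disjoint. It may involve other variables too.
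- An algebra is **split** if it has the form $S\oplus J$, where $J$ is a nilpotent ideal, possibly infinite dimensional, and the subalgebra $S$ is a finite product of *components*. A component is either $M_k(F)$ with the transpose or symplectic involution, or $M_k(F)\times M_k(F)^{\mathrm{op}}$ with the exchange involution.

An empty product of algebras is $0$.

Every linear map from a component $S_i$ to itself has the form
$$x\longmapsto \sum u\,x\,v+\sum u'x^*v',\qquad u,v,u',v'\in S_i. \tag{1}$$
Indeed, by matrix units the first sum gives all linear maps that preserve each matrix factor, and if there are two factors then $*$ interchanges them.

Besides basic commutative algebra, we use the following classical facts. All predate Kemer's theorem, and all are used, directly or through Kemer's theorem, in [Sv].

**(F1)** *A finitely generated algebra $D$ with a nonzero $*$-identity satisfies all ordinary identities of some $M_k(F)$.*

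This is the usual starting point, as in [AKK]. By Amitsur [Am], $D$ satisfies an ordinary identity. By the Razmyslov–Kemer–Braun theorem [Br], its Jacobson radical satisfies $J(D)^r=0$ for some $r$. By Kaplansky's theorem, $D/J(D)$ satisfies the ideal $I_n$ of ordinary identities of some $M_n(F)$. So $D$ satisfies $I_n^r$. By Lewin's theorem [Le] (see [GZ, §1.9]), $I_n^r$ is the ideal of ordinary identities of a block triangular subalgebra of $M_{nr}(F)$.

**(F2)** (Shirshov [Sh].) *A finitely generated PI algebra is spanned by the products $w_1^{k_1}\cdots w_l^{k_l}$, where $l$ is bounded and the $w_i$ belong to a fixed finite set.*

**(F3)** (Wedderburn–Malcev–Taft; see [GZ, Theorems 3.4.4 and 3.6.8].) *A finite dimensional algebra with involution over an algebraically closed field $L$ of characteristic zero is split over $L$.*

We also need a standard consequence of (F3).

**Lemma.** *Let $T$ be a finitely generated commutative $F$-algebra. Let $E$ be a $T$-algebra with $T$-linear involution that is finite as a $T$-module. Then $\operatorname{Id}(E)=\operatorname{Id}(B)$ for some split $F$-algebra $B$.*

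*Proof.* Let $\mathfrak p$ run over the finitely many associated primes of the $T$-module $E$. The elements of $E_{\mathfrak p}$ killed by $\mathfrak p$ form a module of finite length. By Krull's intersection theorem, this module meets $\mathfrak p^kE_{\mathfrak p}$ trivially for large $k$. Fix such a $k$ and put $Q_{\mathfrak p}=T_{\mathfrak p}/\mathfrak p^kT_{\mathfrak p}$.

The map $E\to\prod_{\mathfrak p}E\otimes_TQ_{\mathfrak p}$ is injective. Otherwise its kernel would contain an element whose annihilator is one of the $\mathfrak p$, contrary to the choice of $k$.

The Artinian local ring $Q_{\mathfrak p}$ is finite dimensional over a subfield $K_{\mathfrak p}\supseteq F$, obtained by lifting a transcendence basis of its residue field. Embed all the $K_{\mathfrak p}$ over $F$ in one algebraically closed field $L$. Then
$$\widetilde B=\prod_{\mathfrak p}E\otimes_T(Q_{\mathfrak p}\otimes_{K_{\mathfrak p}}L)$$
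is finite dimensional over $L$, contains $E$, and satisfies the multilinear identities of $E$. Hence $\operatorname{Id}(\widetilde B)=\operatorname{Id}(E)$.

By (F3), $\widetilde B=(L\otimes_FS)\oplus J$, where $S$ is a product of components over $F$ and $J$ is a nilpotent ideal. The $F$-subalgebra $B=S\oplus J$ spans $\widetilde B$ over $L$, so it has the same identities. ∎

## 3. Imposing the alternating identities

**Proposition A.** *Let $A=A_1\times\dots\times A_r$, where each $A_i$ has a type $\le(d,s)$. Let $\Gamma\supseteq\operatorname{Id}(A)$ be a T-ideal. Then there are $\mu\ge1$ and a split algebra $B$ such that $B$ satisfies every $(d,s,\mu)$-alternating member of $\Gamma$, and $\operatorname{Id}(B)\cap R\subseteq\Gamma$.*

*Proof.* Let $N_i$ be the ideal giving the type of $A_i$, and put $d_i=\dim A_i/N_i\le d$. Choose $\mu\ge1$ with $N_i^\mu=0$ for all $i$.

Take a basis $(a_j)$ of $A$, a polynomial ring $\Lambda=F[\lambda_{kj}]$, and generic elements $\xi_k=\sum_j\lambda_{kj}a_j\in\Lambda\otimes A$ for $1\le k\le m$. They generate an $F$-algebra
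$$W\cong R/(\operatorname{Id}(A)\cap R).$$
Regard $\Lambda\otimes A=\prod_i\Lambda\otimes A_i$ as an algebra over $\Lambda^r$. For $w\in W$, define $\tau(w)\in\Lambda^r$ by letting its $i$-th coordinate be the trace of left multiplication by $w$ on the free $\Lambda$-module $\Lambda\otimes(A_i/N_i)$.

**Step 1: absorbing traces.** Let $P$ be the set of multilinear $(d,s,\mu)$-alternating members of $\Gamma$. For $h\in P$, list one of its $\mu$ sets of size $d$ first. For $w\in W$ and all arguments in $\Lambda\otimes A$, we claim that
$$\tau(w)\,h(v_1,\dots,v_d,\dots)=\sum_{j=1}^d h(v_1,\dots,wv_j,\dots,v_d,\dots). \tag{2}$$

We check this in the $i$-th factor, using a basis of $A_i$ that extends a basis of $N_i$. In a nonzero evaluation on basis elements, every alternating set with more than $d_i$ variables has an argument in $N_i$.

If $d_i<d$, then $h$ vanishes on $A_i$, because $N_i^\mu=0$.

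If $d_i=d$, then $N_i^{s+1}=0$, and the sets of size $d+1$ already supply $s$ arguments in $N_i$. So $h$ depends on $v_1,\dots,v_d$ only modulo $\Lambda\otimes N_i$. It is thus an alternating $d$-linear function on a free module of rank $d$. For such a function, (2) is the usual formula for the trace on the top exterior power. This proves the claim.

Let $I$ be the $F$-span of the values on $W$ of the members of $P$. It is an ideal of $W$, because $P$ is closed under $*$ and under multiplication by a new variable on either side. By (2), $\tau(w)I\subseteq I$ for every $w\in W$.

**Step 2: a finite module.** For $w\in W$, let $\chi_w\in\Lambda^r[X]$ be the monic polynomial of degree $d$ whose $i$-th coordinate is $X^{d-d_i}$ times the characteristic polynomial of $w$ on $\Lambda\otimes(A_i/N_i)$. By Newton's formulas, its coefficients lie in $F[\tau(w),\dots,\tau(w^d)]$. By Cayley–Hamilton, $\chi_w(w)w\in\prod_i\Lambda\otimes N_i$. Hence
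$$(\chi_w(w)w)^\mu=0. \tag{3}$$

Let $T\subseteq\Lambda^r$ be the unital $F$-algebra generated by the $\tau(w^j)$, where $1\le j\le d$ and $w$ runs over the finite set given by (F2) for $W$. By (F2) and (3), the algebra $TW$ is a finite $T$-module. Since $TI=I$, the space $I$ is also an ideal of $TW$. Put $E=TW/I$.

By multilinearity, $E$ satisfies $P$. It therefore satisfies every $(d,s,\mu)$-alternating member of $\Gamma$, as we see by linearizing the remaining variables.

If $f\in R$ is an identity of $E$, then $f(\xi)\in I$, so $f(\xi)=\gamma(\xi)$ for some $\gamma\in\Gamma\cap R$. Hence $f-\gamma\in\operatorname{Id}(A)\subseteq\Gamma$, and $f\in\Gamma$. Now apply the Lemma to $E$. ∎

## 4. Lowering the type

We have no control over the semisimple part or the nilpotency index of the algebra $B$ just constructed. The next proposition needs none.

**Proposition B.** *Let $\Gamma$ be a T-ideal and $\mu\ge1$. Let $B$ be a split algebra satisfying every $(d,s,\mu)$-alternating member of $\Gamma$. Then there are a finite dimensional algebra $C$ satisfying $\Gamma$, and a finite product $A'$ of algebras of types $<(d,s)$, such that*
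$$\operatorname{Id}(C)\cap\operatorname{Id}(A')\subseteq\operatorname{Id}(B).$$

*Proof.* Write $B=S\oplus J$ with $J^{n+1}=0$. Let $\beta$ be an ordered basis of $S$, and $z$ a tuple of variables of the same length.

Let $G$ be the free product of $S$ with the free algebra on $y_1,\dots,y_n$. Explicitly, $G$ is the free algebra on $y,z$ modulo the ideal generated by the polynomials in $z$ that vanish at $\beta$. It is graded by the degrees in the $y_j$. Its homogeneous parts are finite dimensional, and its part of degree zero is $S$. Elements of $G$ can be evaluated at arbitrary $y_j\in B$, with $S$ kept fixed.

Let $N$ be the ideal of $G$ generated by the $y_j$. Let $\Gamma(G)=\{h(y,\beta):h(y,z)\in\Gamma\}$ be the ideal of values of $\Gamma$ on $G$. Define
$$C=G/(\Gamma(G)+N^{n+1}),\qquad A'=\prod_{(S',t)}(S'+N)/N^{t+1}.$$
Here $S'$ runs over the sums of components of $S$, including $0$, and $0\le t\le n$, subject to $(\dim S',t)<(d,s)$. The factor indexed by $(S',t)$ has type $(\dim S',t)$. The algebra $C$ is finite dimensional and satisfies $\Gamma$.

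Suppose that a multilinear $f\in\operatorname{Id}(C)\cap\operatorname{Id}(A')$ is not an identity of $B$. We shall construct a $(d,s,\mu)$-alternating member of $\Gamma$ that does not vanish on $B$.

**Step 1: a minimal evaluation.** Choose a sum of components $S'=S_1\times\dots\times S_q$ and, after renumbering variables, an evaluation
$$f(r_1,\dots,r_t,a_1,\dots,a_l)\ne0,\qquad r_j\in J,\quad a_k\in S',$$
with $(\delta,t):=(\dim S',t)$ as small as possible. Then $t\le n$.

Let $e_i=e_i^*$ be the unit of $S_i$. Put $e_0=1-e_1-\dots-e_q$, where $1$ is a unit adjoined to $B$. By multilinearity we may assume that each $a_k$ lies in one component and each $r_j$ lies in one space $e_iJe_{i'}$. Call $i$ and $i'$ the left and right *ends* of $r_j$, and call $r_j$ a *bridge* if $i\ne i'$.

Put $g=f(y_1,\dots,y_t,a_1,\dots,a_l)\in G$. Minimality of $t$ and multilinearity give
$$g(w_1,\dots,w_t)=0\quad\text{if all }w_j\in S'+J\text{ and some }w_j\in S'. \tag{4}$$

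Choose $o\in\{0,\dots,q\}$ with $e_o\,g(r_1,\dots,r_t)\ne0$. We claim that
$$\text{every }i\in\{1,\dots,q\}\setminus\{o\}\text{ is an end of a bridge.} \tag{5}$$
Indeed, some monomial of $f$ has a nonzero value in $e_oB$. Its first factor has left end $o$, and consecutive factors have matching ends, where an element of $S_i$ has both ends $i$. By minimality of $\delta$, some factor lies in $S_i$. The first factor with right end $i$ has a different left end, so it is a bridge or the image of a bridge under $*$.

**Step 2: using $A'$ and $C$.** The element $g\in G$ is nonzero and homogeneous of degree $t$. So $f$ is not an identity of $(S'+N)/N^{t+1}$. Since $f\in\operatorname{Id}(A')$, we get
$$(\delta,t)\ge(d,s). \tag{6}$$

Since $f\in\operatorname{Id}(C)$, we have $g\in\Gamma(G)+N^{n+1}$. Take the homogeneous part of the same multidegree as $g$. This gives a polynomial $h(y_1,\dots,y_t,z)\in\Gamma$, linear in each $y_j$, with
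$$g=h(y_1,\dots,y_t,\beta)\quad\text{in }G. \tag{7}$$
As this equality holds in $G$ itself, it remains true for all values $y_j\in B$, including values outside $J$.

**Step 3: an alternating consequence of $h$.** Choose a basis $b_1,\dots,b_\delta$ of $S'$ that is a union of bases of the $S_i$. For $b_\alpha\in S_i$, choose an expression $\pi_\alpha(x)$ of the form (1), with coefficients in $S_i$, such that
$$\pi_\alpha(b_\alpha)=e_i,\qquad \pi_\alpha(b_{\alpha'})=0\quad(\alpha'\ne\alpha).$$
This is possible because such an expression automatically kills the other components. It also kills every bridge $r$, since $e_ire_i=e_ir^*e_i=0$, and it maps $S'+J$ into itself.

Writing the coefficients in the basis $\beta$, we regard $\pi_\alpha$ as a polynomial in $x$ and $z$. We always evaluate $z$ at $\beta$.

Take new variables $x_{j\alpha}$ for $1\le j\le t+s+\mu$ and $1\le\alpha\le\delta$. Put $p_0=1$ and, with the factors in any fixed order,
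$$p_i=\prod_{j=1}^{t+s+\mu}\ \prod_{\alpha:\ b_\alpha\in S_i}\pi_\alpha(x_{j\alpha})\qquad(1\le i\le q).$$

For each $i\notin\{0,o\}$, use (5) to choose one bridge $r_j$ with an end $i$. Set $u_j=p_i$ if this is its left end, and $v_j=p_i$ if it is its right end. Set all remaining $u_j$ and $v_j$ equal to $1$. Then
$$\Phi=p_o\,h(u_1y_1v_1,\dots,u_ty_tv_t,z)$$
belongs to $\Gamma$. Each of $p_1,\dots,p_q$ is used exactly once, so $\Phi$ is linear in every $x_{j\alpha}$ and every $y_j$.

Define disjoint sets of variables
$$X_j=\{y_j,x_{j1},\dots,x_{j\delta}\}\quad(j\le t),\qquad X_j=\{x_{j1},\dots,x_{j\delta}\}\quad(t<j\le t+s+\mu),$$
and put
$$H=\sum_{\sigma\in\prod_j\operatorname{Sym}(X_j)}\operatorname{sgn}(\sigma)\,\sigma\Phi\ \in\Gamma.$$

By (6), $H$ is $(d,s,\mu)$-alternating. Indeed, if $\delta=d$ then $t\ge s$. If $\delta>d$, then each of the last $s+\mu$ sets has at least $d+1$ elements, and we pass to subsets. So $H$ is an identity of $B$.

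**Step 4: evaluating $H$.** Set $x_{j\alpha}=b_\alpha$, $y_j=r_j$ and $z=\beta$. By (7), we may replace $h$ by $g$ in every term. All arguments of $g$ then lie in $S'+J$.

Consider a term in which $\sigma$ moves some $y_j$. Then $r_j$ is placed inside some $\pi_\alpha$, and an element of $S'$ takes its place.

- If $r_j$ is a bridge, the term vanishes because $\pi_\alpha(r_j)=0$.
- If $r_j$ is not a bridge, then $u_j=v_j=1$. So the $j$-th argument of $g$ lies in $S'$, and the term vanishes by (4).

If $\sigma\ne1$ fixes all the $y_j$, then its term contains a factor $\pi_\alpha(b_{\alpha'})$ with $\alpha\ne\alpha'$, and again vanishes.

Only $\sigma=1$ remains. In that term $p_i$ takes the value $e_i$ for $i\ge1$, and $u_jr_jv_j=r_j$. So $H$ takes the value $g(r_1,\dots,r_t)$ if $o=0$, and $e_o\,g(r_1,\dots,r_t)$ otherwise. This value is nonzero, a contradiction. ∎

## 5. Proof of the theorem

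**Claim.** *If a T-ideal $\Gamma$ contains $\operatorname{Id}(A)$ for a finite dimensional algebra $A$, then there is a finite dimensional algebra $C$ with $\Gamma\subseteq\operatorname{Id}(C)$ and $\operatorname{Id}(C)\cap R\subseteq\Gamma$.*

*Proof.* If $A=0$, take $C=0$. We prove the Claim by induction on the well-ordered set of pairs $(d,s)$, for all $\Gamma$ and all finite products $A$ of algebras of types $\le(d,s)$. This suffices, since every $A$ has type $(\dim A,0)$. The case $(0,0)$ is the case $A=0$.

Proposition A gives a split algebra $B$. Proposition B then gives a finite dimensional $C_0$ satisfying $\Gamma$, and a finite product $A'$ of algebras of types $<(d,s)$, such that
$$\operatorname{Id}(C_0)\cap\operatorname{Id}(A')\cap R\subseteq\operatorname{Id}(B)\cap R\subseteq\Gamma. \tag{8}$$

Apply the induction hypothesis to $A'$ and the T-ideal $\Gamma+\operatorname{Id}(A')$, and call the resulting algebra $C_1$. Then $C=C_0\times C_1$ satisfies $\Gamma$.

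Let $f\in\operatorname{Id}(C)\cap R$. Since $f$ vanishes on $C_1$, we can write $f=\gamma+f'$ with $\gamma\in\Gamma$ and $f'\in\operatorname{Id}(A')$. Setting the variables other than $x_1,\dots,x_m$ to zero, we may assume $\gamma,f'\in R$. Both $f$ and $\gamma$ vanish on $C_0$, so $f'$ does too. By (8), $f'\in\Gamma$. Hence $f\in\Gamma$. ∎

Now let $D$ be as in the Theorem. Take $m$ to be the size of a generating set of $D$, and put $\Gamma=\operatorname{Id}(D)$. Choose $k$ by (F1), and let $A=M_k(F)\times M_k(F)^{\mathrm{op}}$ with the exchange involution.

In a $*$-identity of $A$, substitute $x_i=(a_i,b_i)$, so that $x_i^*=(b_i,a_i)$, and read the first coordinate. This shows that it is an ordinary identity of $M_k(F)$ when $x_i$ and $x_i^*$ are treated as independent variables. It therefore holds in $D$. Thus $\operatorname{Id}(A)\subseteq\Gamma$.

The Claim gives a finite dimensional $F$-algebra $C$ with $\Gamma\subseteq\operatorname{Id}(C)$ and $\operatorname{Id}(C)\cap R\subseteq\Gamma$. If $f\in\operatorname{Id}(C)$ and $w_1,w_2,\ldots\in R$, then
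$$f(w_1,w_2,\dots)\in\operatorname{Id}(C)\cap R\subseteq\operatorname{Id}(D).$$
Every element of $D$ is the value of an element of $R$ at the generators, so $f$ vanishes on $D$. Therefore $\operatorname{Id}(C)=\operatorname{Id}(D)$. ∎

**Remark.** If one omits the involution and takes the components to be the algebras $M_k(F)$, the same argument proves Kemer's theorem for finitely generated PI algebras in characteristic zero.
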